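\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\rmlt}[1]{\mathrm{Mlt}_r(#1)}
\newcommand{\lnuc}[1]{\mathrm{Nuc}_\ell(#1)}
\newcommand{\rnuc}[1]{\mathrm{Nuc}_r(#1)}
\newcommand{\mnuc}[1]{\mathrm{Nuc}_m(#1)}
\newcommand{\setof}[2]{\{#1\mid #2 \}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title{An elementary classification of Bol loops of order $pq$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>q$ be odd primes. Kinyon, Nagy and Vojt\v{e}chovsk\'y proved that every right Bol loop of order $pq$ is a cyclic group unless $q$ divides $p^2-1$, in which case there are $(p-q+4)/2$ isomorphism types, exactly one of them a nonassociative right Bruck loop. We give a short, self-contained proof of their theorem, including the multiplication formula and the description of the nuclei. The main observation is that the conjugates of a right translation of order $p$ by the powers of a right translation of order $q$ commute and satisfy a three-term recurrence. It also follows that the right multiplication group of every nonassociative right Bol loop of order $pq$ has order $p^2q$, which answers a question of the same authors.
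\end{abstract}

\keywords{Bol loop, Bruck loop, right multiplication group, nucleus, twisted subgroup, linear recurrence}

\subjclass[2020]{Primary: 20N05; Secondary: 20B05, 05C50.}

\maketitle

\section{Introduction}

The letters $p$ and $q$ always stand for odd primes with $p>q$.

Besides the cyclic group, there is at most one group of order $pq$, and it occurs exactly when $q$ divides $p-1$. More examples appear if associativity is weakened to the \emph{right Bol identity} $((zx)y)x=z((xy)x)$. Loops satisfying this identity are \emph{right Bol loops}, and those that also satisfy $(xy)^{-1}=x^{-1}y^{-1}$ are \emph{right Bruck loops}.

Our purpose is to prove the following theorem from first principles. It is due to M.~Kinyon, G.~Nagy and P.~Vojt\v{e}chovsk\'y \cite[Theorem 1.1]{KNV}, except that (v) is stronger than their statement: they obtained (v) for $B_{p,q}$, and showed that in general the order of the group is $p^2q$ or $p^3q$.

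\begin{theorem}\label{Th:Main}
Let $p>q$ be odd primes.
\begin{enumerate}
\item[(i)] There is a nonassociative right Bol loop of order $pq$ if and only if $q\mid p^2-1$.
\item[(ii)] If $q\mid p^2-1$, the right Bol loops of order $pq$ fall into $(p-q+4)/2$ isomorphism types. Exactly one of these, denoted by $B_{p,q}$, is a nonassociative right Bruck loop.
\item[(iii)] Suppose that $q\mid p^2-1$. Write $\F_{p^2}=\F_p(\sqrt t)$ with $t$ a non-square in $\F_p$, let $\omega\in\F_{p^2}^*$ have order $q$, and put
\[
    \Gamma=\begin{cases}
    \setof{\gamma\in\F_p}{1\le\gamma\le(p+1)/2,\ 1-\gamma^{-1}\notin\langle\omega\rangle}&\text{if $q\mid p-1$},\\
    \setof{\gamma=1/2+m\sqrt t}{0\le m\le(p-1)/2,\ 1-\gamma^{-1}\notin\langle\omega\rangle}&\text{if $q\mid p+1$}.
    \end{cases}
\]
Then $|\Gamma|=(p-q+2)/2$, and each isomorphism type is represented exactly once by $\F_q\times\F_p$ with the product
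\begin{equation}\label{Eq:Theta}
    (i,j)(k,\ell)=\bigl(i+k,\ \ell(1+\theta_k)^{-1}+(j+\ell(1+\theta_k)^{-1})\theta_i^{-1}\theta_{i+k}\bigr),
\end{equation}
where either $\theta_i=1$ for all $i$, or $\theta_i=(\gamma\omega^i+(1-\gamma)\omega^{-i})^{-1}\in\F_p$ for all $i$ and a fixed $\gamma\in\Gamma$. The first alternative gives the cyclic group, $\gamma=1/2$ gives $B_{p,q}$, and, if $q\mid p-1$, then $\gamma=1$ gives the nonabelian group.
\item[(iv)] A nonassociative right Bol loop of order $pq$ has exactly one subloop of order $p$. That subloop is normal and coincides with the left nucleus, while the middle and right nuclei are trivial.
\item[(v)] The right multiplication group of every nonassociative right Bol loop of order $pq$ is a semidirect product $(\Z_p\times\Z_p)\rtimes\Z_q$, and so has order $p^2q$.
\end{enumerate}
\end{theorem}

Part (v) answers \cite[Problem 7.1]{KNV}. We are not aware of an earlier answer.

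\subsection{Related results}

Right Bol loops of order $pq$ were studied by H.~Niederreiter and K.~Robinson \cite{NR} in 1981. They proved that the subloop of order $p$ is unique, introduced the product \eqref{Eq:Theta}, and showed that it is right Bol precisely when the $\theta_i^{-1}$ obey a three-term recurrence. The criteria for isomorphism and for the Bruck property that we reprove in Proposition \ref{Pr:Isom} are theirs, too.

What remained was to show that every right Bol loop of order $pq$ has this form, and to count the solutions of the recurrence. Both tasks were carried out in \cite{KNV}. The first takes up most of that paper. It starts from G.~Glauberman's theory of loops of odd order \cite{GlI,GlII}, classifies the Bruck loops by means of dihedral subgroups of $GL(2,p)$, passes to Bol loops through associated Bruck loops and autotopisms, determines the nuclei, and deduces that certain complete mappings of $\Z_p$ are linear. Later, P.~Vojt\v{e}chovsk\'y \cite{V} used \cite{KNV} to settle the isotopism problem, and M.~Bonatto \cite{Bonatto} recovered the uniqueness of $B_{p,q}$ from a classification of quandles.

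Some of our tools are borrowed. Treating the right translations as a twisted subgroup, permuted by the maps $\psi\mapsto\varphi\psi\varphi$, is standard \cite{Aschbacher,FKP,GlI}. The count in Lemma \ref{Lm:P} is the one used in \cite{KNV}, and Lemma \ref{Lm:Sequences} condenses the calculation of \cite[Section 6]{KNV}. The proof of Proposition \ref{Pr:Cauchy} combines the integrality of central characters (in disguise), A.~Hoffman's polynomial of a regular graph \cite{Hoffman}, and J.~McKay's proof of Cauchy's theorem \cite{McKay}.

\subsection{Outline of the paper}

Section \ref{Sc:Prelim} translates the Bol identity into the language of permutations. In Section \ref{Sc:Translations} we find right translations $\alpha$, $\beta$ of orders $q$, $p$, and we split the set of all right translations into $q$ blocks that are permuted by $\varphi\mapsto\beta\varphi\beta$. Because $q<p$, every block is fixed. This fact alone forces the conjugates $\alpha^i\beta\alpha^{-i}$ to commute and to satisfy the recurrence.

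These two short steps, Lemma \ref{Lm:Blocks} and Proposition \ref{Pr:Key}, replace the chain of reductions described above. In Section \ref{Sc:Classification} they give the multiplication of the loop at once, and the remaining assertions are read off from it. Bruck loops need no separate treatment. We assume only basic facts about finite groups, finite fields and symmetric matrices, and no theorem on loops.

\section{Preliminaries on Bol loops}\label{Sc:Prelim}

Permutations act on the right. We write $1$ for the identity permutation and $e$ for the identity element of a loop $Q$. The \emph{right translation} by $y\in Q$ is $R_y:x\mapsto xy$. Put
\[
    T=\setof{R_y}{y\in Q},\qquad G=\rmlt{Q}=\langle T\rangle.
\]
These are the \emph{right section} and the \emph{right multiplication group} of $Q$. The nuclei $\lnuc{Q}$, $\mnuc{Q}$, $\rnuc{Q}$ consist of those $x$, $y$, $z$, respectively, for which $(xy)z=x(yz)$ holds for all values of the other two variables.

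The set $T$ is sharply transitive: given $x$, $y\in Q$, exactly one member of $T$ sends $x$ to $y$. In particular, any $\varphi\in T$ equals $R_{e\varphi}$, so $T$ and $e$ determine the multiplication. For the same reason:
\begin{itemize}
\item $(xy)z=x(yz)$ holds for all $x$ if and only if $R_yR_z\in T$;
\item $Q$ is associative if and only if $G=T$;
\item $Q$ is right Bol if and only if $\varphi\psi\varphi\in T$ for all $\varphi$, $\psi\in T$.
\end{itemize}

The next lemma is well known.

\begin{lemma}\label{Lm:Basic}
Let $Q$ be a right Bol loop of odd order.
\begin{enumerate}
\item[(i)] If $\varphi\in T$, then $\langle\varphi\rangle\subseteq T$, every cycle of $\varphi$ has length $|\varphi|$, and $|\varphi|$ divides $|Q|$.
\item[(ii)] Squaring permutes $T$, and so does $\psi\mapsto\varphi\psi\varphi$ for each $\varphi\in T$.
\item[(iii)] If $C$, $D\subseteq T$ are subgroups of $G$ with $C\cap D=1$, then the points $e\varphi\psi$ with $(\varphi,\psi)\in C\times D$ are pairwise distinct.
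\end{enumerate}
\end{lemma}
\begin{proof}
(i) As $1$, $\varphi\in T$ and $\varphi^{n+2}=\varphi\varphi^n\varphi$, all powers of $\varphi$ lie in $T$. By sharp transitivity, a power that fixes a point is trivial.

(ii) Every $\varphi\in T$ has odd order and hence a square root in $\langle\varphi\rangle$. Thus the first map is surjective. The second is injective.

(iii) If $e\varphi\psi=e\varphi_1\psi_1$, then $\varphi^{-1}\varphi_1\in C$ and $\psi\psi_1^{-1}\in D$ both send $e\varphi$ to $e\varphi_1$. They are therefore equal, and so trivial.
\end{proof}

Parts (i) and (ii) will be used without comment.

\section{Right translations in Bol loops of order $pq$}\label{Sc:Translations}

In this section $Q$ is a right Bol loop of order $pq$.

\subsection{Existence and uniqueness of a subloop of order $p$}

A Bol loop of odd order has an element of order $r$ for every prime $r$ dividing its order \cite{FKP,GlI}. A reader willing to quote this may proceed to Lemma \ref{Lm:P}. Since the proof in \cite{FKP} passes through the $Z^*$-theorem and the odd order theorem, we supply a direct argument for the case at hand.

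\begin{proposition}\label{Pr:Cauchy}
$T$ contains an element of order $p$.
\end{proposition}
\begin{proof}
Suppose not. Then all nonidentity elements of $T$ have order $q$. For $Y\subseteq G$ let $\widehat Y\in\Z[G]$ be the sum of the elements of $Y$, and let $S=\widehat T$ act on $\R[G]$ by right multiplication. Since $T=T^{-1}$ generates $G$, this operator is the adjacency matrix of a connected undirected graph of valency $pq$. Hence it is diagonalizable, its eigenvalues are real algebraic integers, and its eigenspace for $pq$ is $\R\widehat G$. We claim that every other eigenvalue $\lambda$ satisfies
\begin{equation}\label{Eq:Spectrum}
    \lambda=qi\quad\text{for some integer $i$ with }|i|\le(p-1)/2.
\end{equation}
We may assume that $\lambda\ne0$.

\emph{Integrality.} For $\varphi\in T$ we have $\varphi S\varphi=S=\varphi^{-1}S\varphi^{-1}$. Therefore $S^2$ commutes with $G$, and
\[
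    S^2=\sum_{\varphi\in T}S\varphi^2=\sum_{\varphi\in T}\varphi^{-1}S\varphi.
\]
Let $d_+>0$ and $d_-\ge0$ be the multiplicities of $\lambda$ and $-\lambda$. Taking traces on the $G$-invariant space $\ker(S^2-\lambda^2)$, we get
\[
    \lambda^2(d_++d_-)=pq\,\lambda(d_+-d_-).
\]
So $\lambda$ is rational, hence an integer. Moreover $d_->0$, because $\lambda\ne pq$.

\emph{Size.} The set $T$ is a union of $r=(pq-1)/(q-1)$ groups $C_1,\dots,C_r$ of order $q$, and $S+(r-1)=\sum_j\widehat C_j$. Each $\widehat C_j$ is $q$ times an orthogonal projection, so no eigenvalue of $S$ is less than $-(r-1)$. As both $\lambda$ and $-\lambda$ are eigenvalues, $|\lambda|\le r-1=q(p-1)/(q-1)\le q(p-1)/2$.

\emph{Divisibility.} The coefficient of $\eta\in G$ in $S^2=\sum_{\varphi,\psi\in T}\varphi\psi^{-1}$ is the size of $Y=\setof{\psi\in T}{\eta\psi\in T}$. For $\eta=1$ this is $pq$. Let $\eta\ne1$ and $\psi\in Y$, say $\psi=\chi^2$ with $\chi\in T$. Then $\chi^{-1}\eta\chi=\chi^{-1}(\eta\psi)\chi^{-1}\in T$, so $|\eta|=q$. Also $\eta^2\psi=(\eta\psi)\psi^{-1}(\eta\psi)\in T$, so $\eta\psi\in Y$. Thus $Y$ is a union of cosets of $\langle\eta\rangle$, and $q$ divides $|Y|$. It follows that $S^2/q$ is an integer matrix. Its rational eigenvalue $\lambda^2/q$ is then an integer, so $q\mid\lambda$. This proves \eqref{Eq:Spectrum}.

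Now let $F(X)=\prod_{|i|\le(p-1)/2}(X-qi)$. By \eqref{Eq:Spectrum}, $F(S)$ is $F(pq)$ times the orthogonal projection onto $\R\widehat G$. In other words,
\[
    F(S)=c\,\widehat G,\qquad c=F(pq)/|G|,
\]
and $c$ is an integer since $F(S)\in\Z[G]$. The number $F(pq)=q^p\prod_i(p-i)$ is not divisible by $p^2$, while $p$ divides $|G|$ because $G$ is transitive on $Q$. Hence $p\nmid c$.

On the other hand, $F(X)\equiv X^p-X\pmod p$. Comparing coefficients of $1\in G$ gives $c\equiv n-1\pmod p$, where $n$ is the number of $p$-tuples from $T$ with product $1$. Cyclic rotation permutes these tuples and fixes only $(1,\dots,1)$. So $n\equiv1\pmod p$ and $p\mid c$, a contradiction.
\end{proof}

Fix $\beta\in T$ of order $p$, and put $P=\langle\beta\rangle$.

\begin{lemma}\label{Lm:P}
We have $P=\setof{\varphi\in T}{\varphi^p=1}$, and $eP$ is the only subloop of order $p$ in $Q$. Moreover, $T$ contains an element of order $q$.
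\end{lemma}
\begin{proof}
By Lemma \ref{Lm:Basic}(iii), a second subgroup of order $p$ inside $T$ would give $p^2>pq$ distinct points of $Q$. This proves the first claim. The set $eP$ is a subloop because $(e\beta^i)(e\beta^j)=e\beta^{i+j}$. If $x$ lies in a subloop of order $p$, then that subloop is a union of cycles of $R_x$, so $R_x^p=1$ and $x\in eP$. Finally, $\varphi^p$ has order $q$ for every $\varphi\in T\setminus P$.
\end{proof}

\subsection{A recurrence in the right multiplication group}

Fix $\alpha\in T$ of order $q$. We read exponents of $\alpha$ in $\F_q$ and exponents of $\beta$ in $\F_p$, and we set
\[
    \beta_i=\alpha^i\beta\alpha^{-i}\qquad(i\in\F_q).
\]

\begin{lemma}\label{Lm:Blocks}
The sets $\alpha^kP\alpha^k$, $k\in\F_q$, partition $T$, and each of them is invariant under $\varphi\mapsto\beta\varphi\beta$.
\end{lemma}
\begin{proof}
Call $\varphi$, $\psi\in T$ \emph{related} if $(\varphi\psi^{-1})^p=1$. This relation is reflexive and symmetric. For $\chi\in T$, the permutation $\varphi\mapsto\chi\varphi\chi$ of $T$ replaces $\varphi\psi^{-1}$ by a conjugate, so it is an automorphism of the relation.

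By Lemma \ref{Lm:P}, the elements related to $1$ form the group $P$, and so they are related to one another. Consequently, the elements related to $\chi^2$ form the set $\chi P\chi$, and they too are related to one another. Since every element of $T$ is of the form $\chi^2$, we have an equivalence relation with $q$ classes of size $p$. The $q$ elements $\alpha^{2k}$ are pairwise unrelated, so the classes are the sets $\alpha^kP\alpha^k$.

The map $\varphi\mapsto\beta\varphi\beta$ permutes these classes, and its $p$th power is trivial. As $q<p$, it fixes every class.
\end{proof}

\begin{proposition}\label{Pr:Key}
The elements $\beta_i$ commute pairwise, and there are $c_k\in\F_p$ such that
\begin{equation}\label{Eq:Key}
    \beta_{i-k}\beta_{i+k}=\beta_i^{c_k}\qquad\text{for all }i,\,k\in\F_q.
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{Lm:Blocks}, $\beta\alpha^{2k}\beta\in\alpha^kP\alpha^k$. Hence
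\[
    \eta_k=\beta_{-k}\beta_k=\alpha^{-k}(\beta\alpha^{2k}\beta)\alpha^{-k}
\]
lies in $P$, say $\eta_k=\beta^{c_k}$. Conjugation by powers of $\alpha$ yields \eqref{Eq:Key}.

Next, $\beta_k\eta_k\beta_k^{-1}=\eta_{-k}\in P$. If $\eta_k\ne1$, then $\beta_k$ normalizes $P=\langle\eta_k\rangle$, and it centralizes $P$ because $|\beta_k|=p$ and $|\mathrm{Aut}(P)|=p-1$. So in any case $\beta_k$ commutes with $\eta_k$, and therefore with $\beta_{-k}$. By conjugation, $\beta_{i+k}$ commutes with $\beta_{i-k}$. Since $q$ is odd, every pair of indices has the form $i+k$, $i-k$.
\end{proof}

\section{The classification of right Bol loops of order $pq$}\label{Sc:Classification}

\subsection{A construction from sequences}

Call a sequence $u=(u_i)_{i\in\F_q}$ \emph{admissible} if its entries lie in $\F_p^*$, $u_0=1$, and there are $c_k\in\F_p$ with
\begin{equation}\label{Eq:Recurrence}
    u_{i-k}+u_{i+k}=c_ku_i\qquad\text{for all }i,\,k\in\F_q.
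\end{equation}
For such a sequence, let $\QQ(u)$ be the set $\F_q\times\F_p$ with the product
\begin{equation}\label{Eq:Mult}
    (i,x)(k,y)=\Bigl(i+k,\ x+y\,\frac{u_{i+k/2}}{u_{k/2}}\Bigr),
\end{equation}
where $k/2$ is computed in $\F_q$. Since no $u_i$ vanishes, $\QQ(u)$ is a loop with identity $(0,0)$. Its right section consists of the maps
\[
    \rho(k,m)=R_{(2k,\,mu_k)}:\ (i,x)\mapsto(i+2k,\ x+mu_{i+k})\qquad(k\in\F_q,\ m\in\F_p).
\]

\begin{theorem}\label{Th:Structure}
Up to isomorphism, the right Bol loops of order $pq$ are exactly the loops $\QQ(u)$ with $u$ admissible.
\end{theorem}
\begin{proof}
The map $\rho(k,m)\rho(\ell,n)\rho(k,m)$ adds $2(2k+\ell)$ to the first coordinate of $(i,x)$. To the second it adds
\[
    mu_{i+k}+nu_{i+2k+\ell}+mu_{i+3k+2\ell}=(n+mc_{k+\ell})u_{i+2k+\ell}.
\]
It thus equals $\rho(2k+\ell,\,n+mc_{k+\ell})$, and $\QQ(u)$ is right Bol.

Conversely, let $Q$, $\alpha$, $\beta$ be as in Section \ref{Sc:Translations}. By Proposition \ref{Pr:Key}, the $\beta_i$ generate an abelian $p$-group. The orbit of $e$ under this group contains $eP$, and its size is a power of $p$ not exceeding $pq<p^2$. So the orbit is $eP$, and we can define $u_i\in\F_p$ by $e\beta_i=e\beta^{u_i}$. By commutativity,
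\[
    e\beta^x\beta_i=e\beta^{x+u_i}\qquad(x\in\F_p).
\]
Evaluating \eqref{Eq:Key} at $e$ now gives \eqref{Eq:Recurrence}. Clearly $u_0=1$, and $u_i\ne0$ because $\beta_i$, like $\beta$, has no fixed points. Thus $u$ is admissible.

By Lemma \ref{Lm:Basic}(iii) we may identify $Q$ with $\F_q\times\F_p$, writing $(i,x)$ for $e\beta^x\alpha^i$. Since $\alpha^i\beta=\beta_i\alpha^i$, we have
\begin{equation}\label{Eq:Generators}
    (i,x)\alpha=(i+1,x),\qquad(i,x)\beta=(i,x+u_i).
\end{equation}
Hence $\alpha^k\beta^m\alpha^k=\rho(k,m)$. By Lemma \ref{Lm:Blocks}, the loops $Q$ and $\QQ(u)$ have the same right section. They also have the same identity element, so they coincide.
\end{proof}

The projection $(i,x)\mapsto i$ is a homomorphism from $\QQ(u)$ onto $\Z_q$. Its kernel
\[
    N=\{0\}\times\F_p\cong\Z_p
\]
is a normal subloop, and by Lemma \ref{Lm:P} there is no other subloop of order $p$.

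\subsection{Isomorphisms and the Bruck property}

Write $u\sim v$ if there is $s\in\F_q^*$ with $u_i=v_{si}$ for all $i$. This is an equivalence relation that preserves admissibility.

\begin{proposition}[compare \cite{NR}]\label{Pr:Isom}
Let $u$, $v$ be admissible. Then:
\begin{enumerate}
\item[(i)] $\QQ(u)\cong\QQ(v)$ if and only if $u\sim v$.
\item[(ii)] $\QQ(u)$ is right Bruck if and only if $u_i=u_{-i}$ for all $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) If $u_i=v_{si}$ for all $i$, then $(i,x)\mapsto(si,x)$ is an isomorphism. Conversely, an isomorphism $f:\QQ(u)\to\QQ(v)$ maps $N$ onto $N$. It acts on $N$ as multiplication by some $r\in\F_p^*$, and on the quotient by $N$ as multiplication by some $s\in\F_q^*$. Apply $f$ to the equality $(i,0)(0,1)=(0,u_i)(i,0)$ of $\QQ(u)$. With $(i,0)f=(si,x)$, the result is $(si,x+rv_{si})=(si,x+ru_i)$. So $u_i=v_{si}$.

(ii) If inversion is an automorphism, the preceding argument applies to it with $s=-1$. Conversely, if $u_i=u_{-i}$ for all $i$, then \eqref{Eq:Mult} shows that $(i,x)^{-1}=(-i,-x)$ and that this map is an automorphism.
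\end{proof}

\subsection{The right multiplication group and the nuclei}

Call $u$ \emph{geometric} if $u_i=\zeta^i$ for some $q$th root of unity $\zeta$, possibly $\zeta=1$.

\begin{proposition}\label{Pr:Invariants}
Let $u$ be admissible and $Q=\QQ(u)$. Then $Q$ is associative if and only if $u$ is geometric. If $Q$ is not associative, then
\[
    \rmlt{Q}\cong(\Z_p\times\Z_p)\rtimes\Z_q,\qquad\lnuc{Q}=N,\qquad\mnuc{Q}=\rnuc{Q}=\{e\}.
\]
\end{proposition}
\begin{proof}
Let $u^{[k]}=(u_{i+k})_i$, and let $W$ be the $\F_p$-span of these shifts. By \eqref{Eq:Recurrence} with $k=1$, the space $W$ is spanned by $u$ and $u^{[1]}$. So $\dim W=1$ if $u$ is geometric, and $\dim W=2$ otherwise.

The group $G=\rmlt{Q}$ is generated by the right translations $\alpha=\rho(1/2,0)$ and $\beta=\rho(0,1)$, which act as in \eqref{Eq:Generators}. The conjugates $\alpha^k\beta\alpha^{-k}:(i,x)\mapsto(i,x+u_{i+k})$ generate a normal subgroup isomorphic to $W$, whence $G\cong W\rtimes\Z_q$. As $Q$ is associative exactly when $|G|=pq$, only the nuclei remain to be found.

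Assume that $u$ is not geometric. Any nontrivial shift generates all shifts, so
\begin{equation}\label{Eq:Shift}
    u^{[k]}\in\F_pu\quad\text{only if}\quad k=0.
\end{equation}
The product $\rho(k,m)\rho(\ell,n)$ lies in $T$ if and only if $mu^{[k]}+nu^{[2k+\ell]}\in\F_pu^{[k+\ell]}$, that is,
\[
    mu^{[-\ell]}+nu^{[k]}\in\F_pu.
\]
If this holds for a fixed $(k,m)$ and all $(\ell,n)$, then the choices $(\ell,n)=(0,1)$ and $(1,0)$ give $k=0$ and $m=0$, by \eqref{Eq:Shift}. So the middle nucleus is trivial. Exchanging the roles of the two pairs, we see that the right nucleus is trivial as well.

Left multiplication by $(0,y)$ is the map $(i,x)\mapsto(i,x+y)$. It commutes with all right translations, which means that $N\subseteq\lnuc{Q}$. Conversely, let $(i,x)\in\lnuc{Q}$. Then for every $k$ the elements
\[
    \bigl((i,x)(0,1)\bigr)(2k,0)=(i+2k,\ x+u_i),\qquad(i,x)\bigl((0,1)(2k,0)\bigr)=(i+2k,\ x+u_{i+k}/u_k)
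\]
are equal. Hence $u^{[i]}=u_iu$, and $i=0$ by \eqref{Eq:Shift}.
\end{proof}

\subsection{Counting admissible sequences}

If $q\mid p^2-1$, let $t$, $\omega$, $\Gamma$ be as in Theorem \ref{Th:Main}, and for $\gamma$ in the algebraic closure $\overline{\F}_p$ define the sequence $u(\gamma)$ by
\[
    u(\gamma)_i=\gamma\omega^i+(1-\gamma)\omega^{-i}.
\]

\begin{lemma}[{compare \cite[Section 6]{KNV}}]\label{Lm:Sequences}
If $q\nmid p^2-1$, the only admissible sequence is $(1,\dots,1)$. If $q\mid p^2-1$, then $(1,\dots,1)$ and the $u(\gamma)$ with $\gamma\in\Gamma$ form a system of representatives for the admissible sequences modulo $\sim$. Moreover, $1/2\in\Gamma$ and $|\Gamma|=(p-q+2)/2$.
\end{lemma}
\begin{proof}
By the Vandermonde determinant, the $q$ geometric sequences $(\zeta^i)_i$ are a basis of the space of all sequences over $\overline{\F}_p$. Expand an admissible $u$ in this basis. By \eqref{Eq:Recurrence} with $k=1$, any $\zeta$ that occurs is a root of $X^2-c_1X+1$. So $\zeta\in\F_{p^2}$, and nothing other than $\zeta$ and $\zeta^{-1}$ occurs. If $\zeta=1$, then $u=(1,\dots,1)$, which is indeed admissible. Otherwise $q\mid p^2-1$ and $\zeta=\omega^s$ with $s\in\F_q^*$, and since $u_0=1$ we get $u\sim u(\gamma)$ for some $\gamma$. Comparing coefficients in the same basis, we see that $u(\gamma)$ is never constant, that it determines $\gamma$, and that $u(\gamma)\sim u(\delta)$ if and only if $\delta\in\{\gamma,1-\gamma\}$.

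It remains to decide when $u(\gamma)$ is admissible. It always satisfies \eqref{Eq:Recurrence} with $c_k=\omega^k+\omega^{-k}$, and $c_k\in\F_p$ because $\omega^p=\omega^{\pm1}$. Raising all entries to the $p$th power turns $u(\gamma)$ into $u(\gamma^p)$ if $q\mid p-1$, and into $u(1-\gamma^p)$ if $q\mid p+1$. The entries therefore lie in $\F_p$ if and only if $\gamma$ belongs to the $p$-element set
\[
    \Lambda=\begin{cases}
    \F_p&\text{if $q\mid p-1$},\\
    \setof{\gamma}{\gamma+\gamma^p=1}=1/2+\F_p\sqrt t&\text{if $q\mid p+1$}.
    \end{cases}
\]
Next, $u(\gamma)_i=0$ is equivalent to $\gamma(1-\omega^{2i})=1$. So some entry vanishes if and only if $\gamma$ is one of the $q-1$ elements $(1-\zeta)^{-1}$ with $1\ne\zeta\in\langle\omega\rangle$, that is, if and only if $\gamma\ne0$ and $1-\gamma^{-1}\in\langle\omega\rangle$. All these elements lie in $\Lambda$; for $q\mid p+1$ this follows from $\zeta^p=\zeta^{-1}$ and $(1-\zeta)^{-1}+(1-\zeta^{-1})^{-1}=1$.

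Thus $u(\gamma)$ is admissible for exactly $p-q+1$ values of $\gamma$, and $1/2$ is one of them since $-1\notin\langle\omega\rangle$. The involution $\gamma\mapsto1-\gamma$ permutes these values and fixes only $1/2$, so it has $(p-q+2)/2$ orbits. The inequalities in the definition of $\Gamma$ select one element from each orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
By Theorem \ref{Th:Structure} and Proposition \ref{Pr:Isom}(i), the loops $\QQ(u)$, with $u$ running through the sequences listed in Lemma \ref{Lm:Sequences}, represent each right Bol loop of order $pq$ exactly once. The constant sequence gives $\Z_q\times\Z_p$. There is nothing else if $q\nmid p^2-1$.

Let $q\mid p^2-1$. The number of loops is then $1+|\Gamma|=(p-q+4)/2$. The sequence $u(\gamma)$ is geometric exactly for $\gamma\in\{0,1\}$. We have $0\notin\Gamma$, and $1\in\Gamma$ if and only if $q\mid p-1$. By Proposition \ref{Pr:Invariants}, $\gamma=1$ gives a group, which is not cyclic and hence not abelian, and every other $\gamma\in\Gamma$ gives a nonassociative loop. Since $u(\gamma)_{-i}=u(1-\gamma)_i$, Proposition \ref{Pr:Isom}(ii) shows that $\QQ(u(\gamma))$ is right Bruck exactly for $\gamma=1/2$. This proves (i) and (ii). Parts (iv) and (v) follow from Proposition \ref{Pr:Invariants} and the remark after Theorem \ref{Th:Structure}.

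To finish (iii), we must match \eqref{Eq:Theta} with \eqref{Eq:Mult}. Let $u$ be one of the listed sequences and $\theta_i=u_i^{-1}$. Each $c_k$ equals $2$ or $\omega^k+\omega^{-k}$, so it is nonzero, and \eqref{Eq:Recurrence} gives $u_i+u_{i+k}=c_{k/2}u_{i+k/2}$. In particular, $1+\theta_k=c_{k/2}u_{k/2}/u_k\ne0$. Put $m=\ell(1+\theta_k)^{-1}$. The bijection $(i,j)\mapsto(i,ju_i)$ sends the right-hand side of \eqref{Eq:Theta} to
\[
    \bigl(i+k,\ ju_i+m(u_i+u_{i+k})\bigr)=\Bigl(i+k,\ ju_i+\ell u_k\frac{u_{i+k/2}}{u_{k/2}}\Bigr),
\]
which is the product of $(i,ju_i)$ and $(k,\ell u_k)$ in $\QQ(u)$. So \eqref{Eq:Theta} defines a loop isomorphic to $\QQ(u)$.
\end{proof}

\section{Open problems}

Our arguments depend on the order $pq$ in two ways. The bound \eqref{Eq:Spectrum} keeps the eigenvalues other than $pq$ distinct modulo $p$, and the inequality $q<p$ yields both the group $P$ and the invariance of the blocks. It is natural to ask how far either method extends.

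\begin{problem}
Can the eigenvalues of $\widehat T$ be used to prove Cauchy's theorem for all right Bol loops of odd order?
\end{problem}

\begin{problem}
Does an analogue of Lemma \ref{Lm:Blocks} lead to the classification of right Bol loops of order $p^2q$ requested in \cite[Problem 7.4]{KNV}?
\end{problem}

\end{document}
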